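# Proximal Survival Analysis with One Marker That Affects Both Failure and Censoring

Claude

*Autonomous unpublished manuscript*

## Abstract

Right censoring is often driven by a health state that changes over time and is seen only through a noisy marker, whose readings themselves prompt withdrawal, treatment and further visits. Proximal survival analysis cannot use such a marker as a proxy. It needs one proxy excluded from failure and another excluded from censoring, and it postulates completeness conditions and bridge processes. We show that one marker is enough if it is recorded at locally Poisson times, its distribution distinguishes the latent states, and each reading takes a positive time, however short, to have an effect. The readings may then affect both failure and censoring in an unspecified way. The latent process is arbitrary if the readings do not alter it, and Markov if they do. Under these conditions the joint law of the latent process and the two times is nonparametrically identified, and at zero delay it is not. We also settle when bridge processes exist for Poisson or Brownian proxies of a freely moving latent state: a square-integrable censoring-inducing bridge exists if and only if the censoring hazard is affine in that state. Finally, in a model with direct effects, feedback and Hölder smoothness $s$, we construct an estimator of the survival probability and prove that the minimax rate is $(\log\log n/\log n)^s$.

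## 1 Introduction

The law of a failure time cannot be recovered from right censored data without assumptions on the censoring (Tsiatis, 1975). It is usual to assume that measured covariates explain the association between the two. This is doubtful when patients leave a study because of their underlying condition, of which the covariates are only noisy measurements.

Ying (2024) addressed this problem with proximal survival analysis, which allows censoring to depend on a latent process. The framework has three requirements. The analyst must find two proxies, one with no direct link to failure and the other with no direct link to censoring. The proxies must be complete for the latent history. And an integral equation for a *bridge process* must have a solution. Whether it does was left open there, and again in the extension to left truncation by Wang, Ying and Xu (2025).

The first requirement excludes the most informative variable in many studies. Consider a kidney function test in a cohort with chronic disease. A poor result may lead the physician to withdraw the patient, change the therapy, or bring the next visit forward. The test is directly linked to censoring, to failure, and to its own future values, so it is neither kind of proxy.

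We show that such a marker identifies the survival function on its own. A reading cannot be acted on instantly, so for a short time it carries information about the latent state and has no effect on anything. We prove that these short windows can be combined to recover the whole law. Our contributions are as follows.

1. **Identification (Theorem 1).** One marker with delayed effects identifies the joint law of the latent process, the failure time and the censoring time. The hazards, the measurement error and the dependence of visits on health are all unspecified. No second proxy, completeness condition or bridge process is assumed.
2. **Necessity (Theorem 2).** Identification fails if the delay is zero, if feedback is combined with unrestricted latent memory, or if visits follow a fixed schedule.
3. **Existence of bridges (Theorem 3).** For Poisson or Brownian proxies of a freely moving state, censoring-inducing bridges exist only for additive hazards. A hidden chain with three states already gives a model in which neither kind of bridge exists but Theorem 1 applies.
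4. **Estimation (Theorem 4).** We determine the minimax rate, up to constants, in a nonparametric model with direct effects and feedback.

Section 2 reviews related work. Section 3 treats identification and Section 4 estimation. Section 5 discusses limitations, and the Appendix contains the proofs.

## 2 Review

### 2.1 Dependent Censoring without Proxies

When censoring depends only on the observed history, inverse probability weighting removes its effect (Robins and Rotnitzky, 1992). Otherwise, identification has been obtained from a known copula (Zheng and Klein, 1995), parametric copulas and margins (Czado and Van Keilegom, 2023), or multiplicative covariate effects (Heckman and Honoré, 1989). Tedesco (2026) identifies an Archimedean copula nonparametrically from one covariate that is excluded from both the failure time and the copula.

### 2.2 Proximal Survival Analysis

Building on Miao, Geng and Tchetgen Tchetgen (2018), Ying (2024) uses proxies $Z$ and $W$ of a latent process $U$. A censoring-inducing bridge $Q(t)$ is a function of the history of $Z$, and an event-inducing bridge $\eta(t)$ is a function of the history of $W$. Each solves an observable integral equation, which completeness transfers to the latent history $\overline U(t)$. When the proxies have no direct effects, the bridges for the target $P(T>\tau)$ serve as unbiased substitutes for the latent weight and the latent prognosis:

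$$
E\{Q(t)\mid \overline U(t)\}=\exp\Big\{\int_0^t\lambda_C(r)\,dr\Big\},\qquad
E\{\eta(t)\mid \overline U(t)\}=P\{T>\tau\mid T>t,\overline U(t)\}. \tag{1}
$$

Here $\lambda_C$ is the latent censoring hazard. The examples of bridges in that paper have additive hazards, and its concrete estimators use baseline proxies.

### 2.3 Repeated Measurements of a Latent State

Joint models link a marker to an event through a parametric latent process (Wulfsohn and Tsiatis, 1997) or a finite latent chain (Bartolucci and Farcomeni, 2015). Wang, Qin and Chiang (2001) and Huang and Wang (2004) use conditionally Poisson recurrent events to handle informative censoring, with a time-constant multiplicative frailty. In discrete time, hidden Markov models are identified under rank or injectivity conditions (Gassiat, Cleynen and Robin, 2016; Hu and Shum, 2012).

We borrow three ideas. The law of a Cox process determines the law of its intensity (Krickeberg, 1972; Last and Penrose, 2017, Chapter 13). Inverting a known measurement mechanism removes latent bias (Kuroki and Pearl, 2014). The timing of events can replace exclusion restrictions (Abbring and van den Berg, 2003, in a mixed proportional hazards model). The first two do not apply directly here. Readings that affect survival are no longer Cox distributed among survivors, and the distortion involves the unknown hazards.

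## 3 Proximal Identification

### 3.1 Identification via Delayed Effects

Fix a horizon $\tau$. The latent state $U$ and the covariates $X$ are càdlàg processes on $[0,\tau]$ with values in Polish spaces. The marker $N$ is a point process of pairs (visit time, reading), with readings in a Polish space $\mathcal Y$. As in Ying (2024), these processes are defined up to $\tau$ whether or not the subject remains at risk.

Let $T$ be the failure time, $C$ the censoring time, and $\widetilde T=\min(T,C,\tau)$. Let $\Delta$ record which of the three came first. We observe

$$O=\{\widetilde T,\ \Delta,\ (X,N)\text{ on }[0,\widetilde T)\},$$

and the main target is $S(t)=P(T>t)$.

Take a partition $0=t_0<\dots<t_J=\tau$ into blocks $I_j=[t_{j-1},t_j)$. Superscripts denote restriction to blocks. Define

$$
H_j=(X^{<j},N^{<j}),\qquad A_j(t)=\{H_j,\ (U,X)\text{ on }[t_{j-1},t)\},\qquad \mathcal G_j=\sigma(U^{\le j},X^{\le j},N^{<j}).
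$$

Thus $A_j(t)$ contains all readings from earlier blocks and the latent path in the current block. Write $A_j=A_j(t_j)$.

**Assumption 1 (Irregular Measurement).** *Given $\mathcal G_j$, $N^j$ is a Poisson process on $I_j\times\mathcal Y$ with a finite mean measure $dt\,\rho_t(dy)$, where $\rho_t$ is a measurable function of $\{t,A_j(t)\}$.*

The total mass of $\rho_t$ is the visit rate, and its normalization is the distribution of a reading. Both are unknown. Both may depend on the latent state and on earlier readings.

**Assumption 2 (Separation).** *For a known Borel map $\varphi$, almost surely $\varphi(\rho_t)=U(t)$ for almost every $t$.*

A latent state is defined only up to relabelling, and $\varphi$ fixes the labels. There are three leading cases.

- Different states give different reading distributions, which do not depend on the observed history. We then label a state by its reading distribution, and $\varphi$ is normalization. The visit rate is any positive function of state and history.
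- The marker is a recurrent event whose rate distinguishes the states and serves as their label. Then $\varphi$ is the total mass.
- Visits occur at a positive rate, and a reading equals $U(t)$ plus an error with conditional mean zero and otherwise arbitrary law. Then $\varphi$ is the mean reading.

Separation does not require the reading distributions to be linearly independent. A binary test can separate a continuum of states.

**Assumption 3 (Latent Independent Censoring with Delayed Effects).** *Given $(U,X,N)$, the times $T$ and $C$ are independent. Their hazards on $I_j$ are measurable functions $\lambda_T\{t,A_j(t)\}$ and $\lambda_C\{t,A_j(t)\}$, and they are almost surely integrable on $[0,\tau]$.*

Both hazards may depend on the same readings in any way, once the block containing those readings has ended. Integrability is the latent positivity condition.

**Assumption 4 (Latent Dynamics).** *One of the following holds.*

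*(a) (No feedback.) Assumption 1 remains true when the whole path $(U,X)$ is added to $\mathcal G_j$.*

*(b) (Markov feedback.) For $j\ge2$, $U$ is almost surely continuous at $t_{j-1}$, and the conditional law of $(U^j,X^j)$ given $(U^{<j},H_j)$ depends on $U^{<j}$ only through $U(t_{j-1}-)$.*

Under (a) the law of $(U,X)$ is unrestricted. Under (b) the readings may also change later treatments and the later course of the disease.

**Theorem 1 (Proximal Identification from One Marker).** *Fix the partition, the map $\varphi$, and one alternative in Assumption 4. Under Assumptions 1–4, the law of $O$ determines the joint law of $(U,X,N)$ on $[0,\tau)$ and $(T\wedge\tau,C\wedge\tau)$. In particular, it determines $S(t)$ for all $t\le\tau$.*

The proof first shows that the readings in the current block are undistorted by selection. They therefore reveal both hazards as functions of the latent state. Under (a), we then work backward from $\tau$. We recover the latent path in the last block and divide out that block's survival probability. This removes the distortion from the preceding block, and the step can be repeated.

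*Remark 1.* The delay need not be known. Suppose that the hazards and $\rho_t$ depend on $U$ through its current value, and that no reading has any effect for a time $\delta>0$. Then Assumptions 1 and 3 hold on every partition with mesh at most $\delta$. Two candidate models with different delays satisfy them on a common partition. Theorem 1 therefore applies to the union of these models over $\delta>0$, provided that the chosen alternative in Assumption 4 holds on all fine partitions.

### 3.2 When the Assumptions Fail

Some form of Assumption 2 is needed, since a marker that is pure noise leaves the problem of Tsiatis (1975) unchanged. The other assumptions cannot be dropped either.

**Theorem 2 (Nonidentification).** *In each of the following settings there are models with bounded hazards, the same law of $O$, and different values of $S(\tau)$.*

*(a) Assumptions 1, 2 and 4 hold, but the hazards may depend on all readings before $t$, with no delay.*

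*(b) Assumptions 1–3 hold, but Assumption 4 is not imposed.*

*(c) $J=1$, Assumption 3 holds, and readings are conditionally independent Bernoulli variables with mean $U(t)$. Visit times follow any given design, independent of $(U,T,C)$, for which there are disjoint open intervals $E_1,\dots,E_k$ with closures in $(0,\tau)$ that are almost surely not all visited.*

Part (c) covers fixed schedules, a bounded number of visits, and a minimum gap between visits. Part (a) and Remark 1 locate the boundary exactly: every positive delay gives identification, and zero delay does not.

### 3.3 Existence of Bridge Processes

We now ask whether bridges could give the same conclusion, even in the simplest case of no covariates and no direct effects. Let $U$ take values in a compact set $\mathcal U\subset(0,\infty)^d$. Let the censoring hazard be $c\{t,U(t)\}$ with $c$ continuous. Let $Z$ collect all the proxies, and suppose that given $U$ it is one of the following:

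- $d$ independent Poisson processes with rate vector $U(t)$;
- the process $dZ(t)=U(t)\,dt+d\mathbb B(t)$, for a standard Brownian motion $\mathbb B$ independent of $U$.

Say that $U$ *moves freely* if every $\mathcal U$-valued step function lies in the support of its law in $L^1[0,\tau]$. Every irreducible time-homogeneous Markov chain on a finite set $\mathcal U$ moves freely.

**Theorem 3 (Existence of Bridge Processes).**

*(a) Suppose that $U$ moves freely. A square-integrable function $Q$ of $Z$ with*

$$E(Q\mid U)=\exp\Big[\int_0^\tau c\{t,U(t)\}\,dt\Big]$$

*exists if and only if $c(t,u)=a_0(t)+a(t)^\top u$ on $[0,\tau]\times\mathcal U$ for some continuous $a_0$ and $a$. In that case the first equation of (1) is solved, in the Poisson and Brownian cases respectively, by*

$$
Q(t)=e^{\int_0^t a_0}\prod_{l=1}^d\ \prod_{r\le t:\,dZ_l(r)=1}\{1+a_l(r)\},\qquad
Q(t)=\exp\Big\{\int_0^t\Big(a_0-\frac{|a|^2}{2}\Big)dr+\int_0^ta^\top dZ\Big\}. \tag{2}
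$$

*(b) Suppose that $U$ is an irreducible time-homogeneous chain on a finite set, and let $t>0$. If a square-integrable function $\eta$ of $Z$ on $[0,t]$ satisfies $E(\eta\mid U)=g\{U(t)\}$, then $g$ is constant.*

For example, let $U$ be an irreducible chain on $\{1,2,3\}$, let $Z$ count hospital admissions at rate $U(t)$, and let $\lambda_T=\lambda_C=U(t)^2$. By (a), the first equation of (1) has no square-integrable solution. The right side of the second equation is a function of $U(t)$, and it is not constant when $t$ is close to $\tau$. By (b), that equation has no square-integrable solution either. Yet Theorem 1 applies with $J=1$.

## 4 Proximal Estimation

We observe $n$ independent copies of $O$. There are no covariates, readings take values in $\{1,\dots,d\}$, and

$$U(t)=(\rho_t\{1\},\dots,\rho_t\{d\})\in[0,1]^d .$$

The upper bound of one is a choice of time unit. Past readings act through a summary $\Gamma_j$ with values in a fixed finite set. Here $\Gamma_1$ is constant and $\Gamma_{j+1}=\gamma_j(\Gamma_j,N^j)$ for known maps $\gamma_j$. The most recent reading before block $j$ is an example.

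Fix $s>0$, $\alpha\in(0,1]$ and $L\ge1$. Let $\mathcal C^s$ be the set of functions on $[0,1]^d$ whose partial derivatives of orders $0,\dots,\lceil s\rceil-1$ are bounded by $L$, and whose derivatives of the top order are Hölder with exponent $s-\lceil s\rceil+1$ and constant $L$.

**Assumption 5 (Smoothness).** *Assumptions 1, 3 and 4(b) hold. The hazards and the transition laws depend on $H_j$ only through $\Gamma_j$. In addition:*

1. *$\lambda_T\le L$, and $\lambda_C=c\{t,U(t),\Gamma_j\}$ on $I_j$, with $c(t,\cdot,x)\in\mathcal C^s$ for all $t$ and $x$;*
2. *$E|U(t)-U(t')|\le L|t-t'|^\alpha$ for all $t,t'$;*
3. *for $2\le j\le J$, the prognosis $g_j(u,x)=P\{T>\tau\mid T>t_{j-1},U(t_{j-1})=u,\Gamma_j=x\}$ has a version with $g_j(\cdot,x)\in\mathcal C^s$ for all $x$.*

Let $\mathcal P$ be the class of all such laws. When $J=1$, condition 3 and the Markov property are vacuous.

### 4.1 A Concrete Estimator

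Let $K\ge2$ be a power of two, and put

$$\kappa=\alpha\min(s,1),\qquad B=\lceil\tau\rceil\,\lceil K^{(2s+2)/\kappa}\rceil .$$

Split each block into $B$ equal bins. We suppress the block index in the following notation. Let $h$ be the bin length and $V_b$ the average of $U$ over bin $b$. Let $Y_b$ indicate being at risk at the end of bin $b$, with $Y_0$ referring to the start of the block. Let $D_b$ indicate observed censoring in bin $b+1$.

The vector $V=(V_b)$ is not observed, but polynomials in $V$ have unbiased substitutes. For $G(v,x,x')=\sum_kG_k(x,x')v^k$ with multi-indices $k=(k_{bl})$, define

$$
G^\sharp=\sum_k h^{-|k|}\sum_{\mathbf y}G_k\{\Gamma_j,\ \gamma_j(\Gamma_j,N^j\setminus\mathbf y)\}. \tag{3}
$$

The inner sum runs over all ways to choose, for each $(b,l)$, an ordered list of $k_{bl}$ distinct visits in bin $b$ with reading $l$. The visits used to measure the latent state are deleted before the summary is updated. This separates the information in a reading from its effect.

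Let $\mathcal F$ be the set of sums $p=\sum_{i=0}^{\log_2K}p^{(i)}$, where each $p^{(i)}(\cdot,x)$ is a polynomial on $[0,1]^d$ of total degree at most $2^i$ and supremum norm at most $M2^{-is}$. The constant $M=M(s,d,L)$ is fixed in the proof. We keep the decomposition together with the sum. Write $\mathbb P_n$ for the sample average.

*Step 1 (censoring hazard).* In each block and for each $b<B$, let $\hat p_b$ minimize

$$\mathbb P_n\{Y_b(p^2)^\sharp-2h^{-1}D_b\,p^\sharp\}$$

over $p\in\mathcal F$, where $p$ has argument $(v_b,x)$.

*Step 2 (weight).* Put $F_i(v,x)=h\sum_{b<B}\hat p_b^{(i)}(v_b,x)$ and

$$
\hat Q_j=\sum_{r\ge0}\frac1{r!}\sum_{2^{i_1}+\dots+2^{i_r}\le K}F_{i_1}\cdots F_{i_r}.
$$

*Step 3 (prognosis).* Put $\hat g_{J+1}=1$. For $j=J,\dots,2$, let $\hat g_j$ minimize

$$\mathbb P_n\{Y_1(p^2)^\sharp-2Y_B(p\,\hat Q_j\,\hat g_{j+1})^\sharp\}$$

over $p\in\mathcal F$ in block $j$. Here $p$ has argument $(v_1,x)$ and $\hat g_{j+1}$ has argument $(v_B,x')$.

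The estimator, computed in block 1, is

$$\hat S=\mathbb P_n\{Y_B(\hat Q_1\hat g_2)^\sharp\}.$$

Every term is observed whenever its indicator equals one. The minimizations are of continuous functions over compact sets, and we take measurable minimizers.

Step 3 is iterated regression in the sense of Bang and Robins (2005). Polynomial approximation, paired with moment matching for the lower bound, follows Lepski, Nemirovski and Spokoiny (1999) and Wu and Yang (2016).

### 4.2 The Minimax Rate

**Theorem 4 (Minimax Rate).** *There are positive constants $c_0,c_1,c_2$, depending only on the class $\mathcal P$, with the following property. Let $K$ be the largest power of two not exceeding $c_0\log n/\log\log n$. Then for all large $n$,*

$$
c_1\Big(\frac{\log\log n}{\log n}\Big)^{s}
\le\inf_{\tilde S}\sup_{P\in\mathcal P}E|\tilde S-S(\tau)|
\le\sup_{P\in\mathcal P}E|\hat S-S(\tau)|
\le c_2\Big(\frac{\log\log n}{\log n}\Big)^{s},
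$$

*where the infimum is over all estimators.*

The exponent does not depend on $d$, $J$ or $\alpha$. The lower bound uses a constant latent state and no direct effects. Thus time variation, direct effects and feedback cost nothing in rate. The scale $\log n/\log\log n$ is familiar from the estimation of Poisson mixing distributions (Klaassen and Mnatsakanov, 2020).

## 5 Discussion

A short delay between a measurement and its consequences can replace the two exclusion restrictions of proximal survival analysis. It yields identification in models where no bridge process exists. It also suggests a design: separation and delay being granted, investigators can secure Assumption 1 by drawing measurement times from a Poisson process.

The results have limits. Our assumptions and those of Ying (2024) are not nested, since that framework allows baseline proxies and instantaneous one-sided effects. Separation requires the marker to register every latent factor that links failure to censoring, and this must be argued from subject knowledge. The rate in Theorem 4 is slow and cannot be improved over $\mathcal P$, so precise estimates will require more structure, such as the additive hazards in (2). We have not determined the rate under Assumption 4(a) with several blocks, and we report no numerical study.

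## References

Abbring, J. H. and van den Berg, G. J. (2003). The nonparametric identification of treatment effects in duration models. *Econometrica* 71.

Bagby, T., Bos, L. and Levenberg, N. (2002). Multivariate simultaneous approximation. *Constr. Approx.* 18.

Bang, H. and Robins, J. M. (2005). Doubly robust estimation in missing data and causal inference models. *Biometrics* 61.

Bartolucci, F. and Farcomeni, A. (2015). A discrete time event-history approach to informative drop-out in mixed latent Markov models with covariates. *Biometrics* 71.

Czado, C. and Van Keilegom, I. (2023). Dependent censoring based on parametric copulas. *Biometrika* 110.

Gassiat, E., Cleynen, A. and Robin, S. (2016). Inference in finite state space non parametric hidden Markov models and applications. *Stat. Comput.* 26.

Heckman, J. J. and Honoré, B. E. (1989). The identifiability of the competing risks model. *Biometrika* 76.

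Hu, Y. and Shum, M. (2012). Nonparametric identification of dynamic models with unobserved state variables. *J. Econometrics* 171.

Huang, C.-Y. and Wang, M.-C. (2004). Joint modeling and estimation for recurrent event processes and failure time data. *J. Amer. Statist. Assoc.* 99.

Klaassen, C. A. J. and Mnatsakanov, R. M. (2020). Optimal rate estimation of the mixing distribution in Poisson mixture models via Laplace inversion. *Trans. A. Razmadze Math. Inst.* 174.

Krickeberg, K. (1972). The Cox process. *Symposia Mathematica* 9.

Kuroki, M. and Pearl, J. (2014). Measurement bias and effect restoration in causal inference. *Biometrika* 101.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge University Press.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105.

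Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In *AIDS Epidemiology: Methodological Issues.* Birkhäuser.

Tedesco, L. (2026). Nonparametric identification and estimation of Archimedean copula models for dependent censoring with one excluded covariate. arXiv:2612.01374.

Tsiatis, A. (1975). A nonidentifiability aspect of the problem of competing risks. *Proc. Natl. Acad. Sci.* 72.

Wang, M.-C., Qin, J. and Chiang, C.-T. (2001). Analyzing recurrent event data with informative censoring. *J. Amer. Statist. Assoc.* 96.

Wang, Y., Ying, A. and Xu, R. (2025). Proximal survival analysis for dependent left truncation. arXiv:2512.21283.

Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inform. Theory* 62.

Wulfsohn, M. S. and Tsiatis, A. A. (1997). A joint model for survival and longitudinal data measured with error. *Biometrics* 53.

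Ying, A. (2024). Proximal survival analysis to handle dependent right censoring. *J. R. Stat. Soc. B* 86. arXiv:2208.07014.

Zheng, M. and Klein, J. P. (1995). Estimates of marginal survival for dependent competing risks based on an assumed copula. *Biometrika* 82.

## Appendix: Proofs

### A.1 Proof of Theorem 1

We use the uniqueness theorem for Cox processes in the following form.

**Lemma 1.** *Under a finite measure $\mu$, let $R$ take values in a standard Borel space, let $\xi$ be a random finite measure on a Polish space, and let $\Pi$ given $(R,\xi)$ be Poisson with mean $\xi$. Then the distribution of $(R,\Pi)$ determines that of $(R,\xi)$.*

*Proof.* For a Borel set $F$, disjoint Borel sets $E_1,\dots,E_k$ and $z\in[0,1]^k$,

$$
\int 1_F(R)\prod_i z_i^{\Pi(E_i)}\,d\mu=\int1_F(R)\exp\Big\{-\sum_i(1-z_i)\,\xi(E_i)\Big\}\,d\mu .
$$

The right side is a Laplace transform on a cube. By analyticity it determines the distribution of $\{\xi(E_i)\}_{i\le k}$ on $\{R\in F\}$. These distributions determine that of $(R,\xi)$. ∎

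Consider two models with the same law of $O$. Call an object *identified* if it is the same in both.

**Step 1: the latent path in one block.** By Assumption 3, the conditional law of $(T\wedge t_j,C\wedge t_j)$ given $(U,X,N)$ is $\mathcal G_j$-measurable. Hence

$$
N^j\perp (T\wedge t_j,\,C\wedge t_j)\mid\mathcal G_j. \tag{4}
$$

Work on the event $\{\widetilde T>t_{j-1}\}$ and put $\sigma=\widetilde T\wedge t_j$. Let $R$ consist of $H_j$, $\sigma$, the path of $X$ on $[t_{j-1},\sigma)$, and the value of $\Delta$ if $\sigma<t_j$. Let $\Pi$ and $\xi$ be the restrictions of $N$ and $dt\,\rho_t(dy)$ to $[t_{j-1},\sigma)$.

The event, $R$ and $\xi$ are measurable with respect to $\mathcal G_j$ and $(T\wedge t_j,C\wedge t_j)$. By (4) and Assumption 1, $\Pi$ given $(R,\xi)$ is therefore Poisson with mean $\xi$. Since $(R,\Pi)$ is a function of $O$, Lemma 1 identifies the distribution of $(R,\xi)$ on this event.

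Disintegrating $\xi$ gives $\rho_t$, and hence $U(t)=\varphi(\rho_t)$, for almost every $t\in[t_{j-1},\sigma)$. Right continuity then gives the whole path on that interval. This recovery is measurable, because the integrals $\int_r^{r'}f\{\varphi(\rho_t)\}\,dt$, for bounded continuous $f$, are measurable in $\xi$ and generate the Borel sets of path space. So the joint distribution of $R$, $\xi$ and $U$ on $[t_{j-1},\sigma)$ is identified.

**Step 2: the hazards and the marker intensity.** Step 1 identifies the following measures, for $t\in I_j$:

$$
\nu(dt,da)=P\{\widetilde T>t,\ A_j(t)\in da\}\,dt,\qquad
\nu_T(dt,da)=P\{\widetilde T\in dt,\ T<C,\ A_j(\widetilde T)\in da\}.
$$

Assumption 3 gives $\nu_T=\lambda_T\,\nu$, so $\lambda_T$ is identified $\nu$-almost everywhere. The same holds for $\lambda_C$.

Since $P(\widetilde T>t\mid U,X,N)>0$, in each model $\nu$ is equivalent to $P\{A_j(t)\in da\}\,dt$. We may therefore use the same hazard functions in both models. Define

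$$
w_j(A_j)=\exp\Big\{-\int_{I_j}(\lambda_T+\lambda_C)\,dt\Big\}>0,\qquad dP_j=w_1\cdots w_j\,dP,\qquad P_0=P .
$$

The function $w_j$ is common to both models. The measure $P_j$ is equivalent to $P$, and it gives the distribution of $(U,X,N)$ on $\{\widetilde T\ge t_j\}$.

Taking $\sigma=t_j$ in Step 1 identifies the distribution of $(A_j,\rho^j)$ under $P_j$, where $\rho^j$ is the mean measure on block $j$. As $\rho^j$ is a function of $A_j$, this function may also be taken to be common to both models.

**Step 3: the latent law under Assumption 4(a).** Let $\mu_j$ be the distribution of $(X,N^{\le j},U^{>j})$ under $P_j$. Then $\mu_J$ is identified, being the distribution of $(X,N)$ on $\{\widetilde T=\tau\}$.

Suppose that $\mu_j$ is identified. The density $w_1\cdots w_j$ is a function of $(U,X,N^{<j})$. So under $P_j$, given these variables, $N^j$ is still Poisson with mean $\rho^j$. Apply Lemma 1 with $R=(X,N^{<j},U^{>j})$, and recover $U^j$ from $\rho^j$ as in Step 1. This identifies the distribution of $(X,N^{<j},U^{\ge j})$ under $P_j$.

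These variables include $A_j$, and multiplying their distribution by $1/w_j(A_j)$ gives $\mu_{j-1}$. By backward induction, the law $\mu_0$ of $(X,U)$ is identified. The common functions $\rho^j$ then give the law of $N$ given $(U,X)$.

**Step 4: the latent law under Assumption 4(b).** Dividing the distribution of $A_j$ under $P_j$ by $w_j$ identifies its distribution under $P_{j-1}$. For $j=1$ this is the law of $(U^1,X^1)$.

Let $j\ge2$. The density $w_1\cdots w_{j-1}$ is a function of $(U^{<j},H_j)$. So the conditional law of $(U^j,X^j)$ given $(U^{<j},H_j)$ is the same under $P_{j-1}$ as under $P$. By Assumption 4(b), it equals the conditional law given $\{U(t_{j-1}),H_j\}$, and this pair is a function of $A_j$.

The transition law is thus identified almost everywhere under $P_{j-1}$, and hence under $P$ in both models. Composing the transition laws with the Poisson laws of $N^1,\dots,N^J$ gives the law of $(U,X,N)$.

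In either case, the common hazards then give the conditional law of $(T\wedge\tau,C\wedge\tau)$. ∎

### A.2 Proof of Theorem 2

**(a)** Let $J=1$. Let $U$ be constant in time and uniform on $\{1,2\}$, and let visits occur at rate $U$. Put $m(t)=E\{U\mid N\text{ on }[0,t)\}\in(1,2)$. For $\varepsilon\in[0,1]$, set

$$\lambda_T=1+\varepsilon\{U-m(t)\},\qquad \lambda_C=1-\varepsilon\{U-m(t)\}.$$

The total hazard is 2, so $\widetilde T$ is independent of $(U,N)$. Given $\widetilde T=t<\tau$ and the earlier visits, failure has probability $1/2$. The law of $O$ is therefore free of $\varepsilon$. However,

$$S(\tau)=e^{-\tau}E\exp\Big[-\varepsilon\int_0^\tau\{U-m(t)\}\,dt\Big].$$

The integral has mean zero and is not degenerate. By Jensen's inequality, $S(\tau)>e^{-\tau}$ for $\varepsilon>0$, whereas $S(\tau)=e^{-\tau}$ for $\varepsilon=0$.

**(b)** Take $J=2$, $t_1=1$ and $\tau=2$, with visits at rate $U(t)$. Let

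$$U(t)=\begin{cases}U_0,&t<1/2,\\ 3,&1/2\le t<3/2,\\ 4+\beta,&t\ge3/2,\end{cases}$$

where $U_0$ is uniform on $\{1,2\}$ and $\beta\in\{0,1\}$. Set $\lambda_C=1\{U(t)=2\}$ and $\lambda_T=1\{U(t)=5\}$. Put $m=E(U_0\mid N^1,C>1/2)$. For $\varepsilon\in[0,1/2]$, let

$$P(\beta=1\mid U_0,N^1)=1/2+\varepsilon(U_0-m).$$

Among uncensored subjects, $\beta$ is a fair coin independent of $N^1$. The observations in block 2 depend only on $\beta$, and those in block 1 do not involve $\varepsilon$. So the law of $O$ is free of $\varepsilon$.

Censoring removes only subjects with $U_0=2$, so $m<E(U_0\mid N^1)$. Hence $P(\beta=1)$ increases strictly with $\varepsilon$, and $S(2)=1-(1-e^{-1/2})P(\beta=1)$ varies with $\varepsilon$.

**(c)** Let $e_1,\dots,e_k$ be independent fair signs, and put $e=\prod_ie_i$. Let $U(t)=1/2+\sum_ie_ib_i(t)$, where $b_i$ is continuous, nonzero, supported in $E_i$ and bounded by $1/4$. Choose $t^*<\tau$ to the right of all the $E_i$. For $\varepsilon\in[0,1]$, set

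$$\lambda_T=1+\varepsilon e1(t>t^*),\qquad \lambda_C=1-\varepsilon e1(t>t^*).$$

Some $E_i$ is unvisited, so $E(e\mid N)=0$. As in (a), the law of $O$ is free of $\varepsilon$. But $S(\tau)=e^{-\tau}\cosh\{\varepsilon(\tau-t^*)\}$. ∎

### A.3 Proof of Theorem 3

The idea is that an unbiased function of a noisy proxy cannot distinguish a rapidly alternating latent path from its local average.

**Sufficiency in (a).** The Poisson generating functional and the Gaussian moment generating function show that (2) has conditional mean $\exp\int_0^t(a_0+a^\top U)$. Applied to $Q(t)^2$, they show that its conditional second moment is bounded.

**A continuity property.** Let $\mathcal V$ be the set of measurable paths with values in the convex hull of $\mathcal U$. Let $\Pi_v$ be the law of $Z$ when the latent path is $v\in\mathcal V$.

Suppose that $EQ^2<\infty$. Then $Q\in L^2(\Pi_{v_0})$ for some $v_0\in\mathcal V$. The likelihood ratios $\ell_v=d\Pi_v/d\Pi_{v_0}$ satisfy

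$$
\langle\ell_v,\ell_{v'}\rangle_{L^2(\Pi_{v_0})}=\exp\Big\{\int_0^\tau\sum_l\frac{(v_l-v_{0l})(v'_l-v_{0l})}{\omega_l}\,dt\Big\},
$$

where $\omega_l=v_{0l}$ in the Poisson case and $\omega_l=1$ in the Brownian case. In particular they are bounded in $L^2(\Pi_{v_0})$.

Let $v_n\to v$ weak-$*$ in $\mathcal V$. Then $\langle\ell_{v_n},\ell_{v'}\rangle\to\langle\ell_v,\ell_{v'}\rangle$ for every $v'\in\mathcal V$. So $\ell_{v_n}\to\ell_v$ weakly in the closed span of the likelihood ratios, and hence in $L^2(\Pi_{v_0})$. It follows that

$$\Phi(v)=\int Q\,d\Pi_v=\langle Q,\ell_v\rangle$$

is sequentially weak-$*$ continuous on $\mathcal V$. In particular it is continuous in $L^1$.

**Necessity in (a).** The equation $\Phi(v)=\exp\int_0^\tau c\{t,v(t)\}\,dt$ holds for almost every path of $U$. Both sides are continuous in $L^1$ on $\mathcal U$-valued paths. Since $U$ moves freely, the equation holds for all $\mathcal U$-valued step functions.

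Take $u_1,\dots,u_k\in\mathcal U$ and probability vectors $\theta,\theta'$ with $\sum\theta_iu_i=\sum\theta_i'u_i$. Fix an interval $E$. Let $v_n$ and $v_n'$ equal $u_1$ outside $E$. On $E$, let them run through the $u_i$ in $n$ equal cycles, with time fractions $\theta$ and $\theta'$ respectively. The two sequences have the same weak-$*$ limit, so

$$\int_E\sum_i\theta_ic(t,u_i)\,dt=\int_E\sum_i\theta'_ic(t,u_i)\,dt .$$

As $E$ is arbitrary and $c$ is continuous, the integrands agree for every $t$. Thus $c(t,\cdot)$ respects every affine relation among points of $\mathcal U$, and so it is the restriction of an affine function. Solving for the coefficients on a fixed affine basis of $\mathcal U$ makes them continuous in $t$.

**Part (b).** Define $\Phi$ from $\eta$ on $[0,t]$. Fix states $u$ and $u'$. With positive probability, the chain lies in any given $L^1$ neighbourhood of the constant path $u$ and has $U(t)=u'$. By continuity, $g(u')=\Phi(u)$. This holds for every $u'$, so $g$ is constant. ∎

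### A.4 Proof of Theorem 4: Upper Bound

Below, $C_*$ denotes constants that depend only on $\mathcal P$. Estimated functions are held fixed when we take expectations or $L^2$ norms $\|\cdot\|$ over a new subject. Our choice of $B$ gives

$$h\le1,\qquad h^\kappa\le K^{-2s-2},\qquad \log(B/h)\le C_*\log K .$$

**Step 1: unbiasedness.** For a Poisson process $\Pi$ with mean $\xi$, the multivariate Mecke equation (Last and Penrose, 2017, Chapter 4) states that

$$E\sum_{\mathbf y}f(\mathbf y,\Pi\setminus\mathbf y)=\int Ef(\mathbf y,\Pi)\,\xi^{\otimes r}(d\mathbf y),$$

where the sum is over ordered $r$-tuples of distinct points. Visits with reading $l$ in bin $b$ have conditional mean number $hV_{bl}$. Applying the equation given $\mathcal G_j$ and using (4), we obtain

$$
E(\omega G^\sharp)=E\{\omega\,G(V,\Gamma_j,\Gamma_{j+1})\},\qquad \omega\in\{Y_b,D_b\}. \tag{5}
$$

**Step 2: sampling error.** Let $\zeta$ be the supremum of $h^{-1}|(\mathbb P_n-P)\,\omega G^\sharp|$ over all blocks, all such $\omega$, and all $G$ of total degree at most $3K$ in $v$ with $|G|\le1$ on the unit cube. We bound it using three facts.

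- Markov's inequality on $[0,1]$ states that $\|p'\|_\infty\le2(\deg p)^2\|p\|_\infty$. Applying it repeatedly bounds each coefficient $G_k$ by $(18K^2)^{3K}$.
- There are at most $(dB+1)^{3K}$ monomials.
- If $\Pi$ is a Poisson variable with mean $\mu\le h\le1$, its falling factorial satisfies
$$E(\Pi)_k^2=\sum_{i=0}^k\binom ki^2i!\,\mu^{2k-i}\le h^k(k+1)^k .$$

Expand (3) over monomials and over the finitely many values of $(x,x')$. Each resulting statistic is bounded by $h^{-|k|}$ times a product of falling factorials of conditionally independent counts. Its second moment is therefore at most $\{(3K+1)/h\}^{3K}$. Summing the standard deviations of the sample averages gives

$$
E\zeta\le e^{C_*K\log K}n^{-1/2}\le n^{-1/4}, \tag{6}
$$

for $c_0$ small enough and $n$ large.

**Step 3: approximation.** By Jackson's theorem on the cube (see Bagby, Bos and Levenberg, 2002), every $f\in\mathcal C^s$ is within $C_*k^{-s}$, uniformly, of a polynomial of total degree at most $k$, for each $k\ge1$. Telescope these approximations over $k=1,2,4,\dots,K$. This shows that, for a suitable $M$, every $f$ with $f(\cdot,x)\in\mathcal C^s$ for all $x$ is within $C_*K^{-s}$ of $\mathcal F$.

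Members of $\mathcal F$ are bounded by $C_*$. By Markov's inequality they have Lipschitz constant at most $C_*K^2$.

Put $M'=M\tau/(1-2^{-s})$. Then $\sum_i\|F_i\|_\infty\le M'$, and $\sum_{2^i>y}\|F_i\|_\infty\le M'y^{-s}$ for all $y>0$. So $\hat Q_j$ has degree at most $K$ and is bounded by $e^{M'}$. Every product of order $r$ that is omitted from $\hat Q_j$ has a factor $F_i$ with $2^i>K/r$. Therefore

$$
\Big|\hat Q_j-\exp\sum_iF_i\Big|\le\sum_{r\ge1}\frac{r\,(M')^r}{r!}\Big(\frac rK\Big)^s\le C_*K^{-s}. \tag{7}
$$

**Step 4: the weights.** Let $c_b(u,x)$ be the average of $c(t,u,x)$ over bin $b+1$, so that $c_b(\cdot,x)\in\mathcal C^s$. Put

$$e_b=\int_{\text{bin }b+1}\big|c\{t,U(t),\Gamma_j\}-c(t,V_b,\Gamma_j)\big|\,dt .$$

Assumption 5 and Jensen's inequality give $Ee_b\le C_*h^{1+\kappa}$. Also,

$$E(D_b\mid U,N)=\int_{\text{bin }b+1}P(\widetilde T>t\mid U,N)\,c\{t,U(t),\Gamma_j\}\,dt,$$

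and the probability in the integrand is within $2Lh$ of $E(Y_b\mid U,N)$.

Write $\|f\|_b=\|Y_bf(V_b,\Gamma_j)\|$. By (5), the expected criterion for $\hat p_b$ is

$$\|p-c_b\|_b^2-\|c_b\|_b^2+O(h^\kappa),$$

uniformly over $p\in\mathcal F$. The empirical criterion differs from it by at most $C_*\zeta$. Comparing $\hat p_b$ with the approximation of $c_b$ from Step 3 gives

$$\|\hat p_b-c_b\|_b\le C_*\epsilon,\qquad\text{where }\ \epsilon=K^{-s}+\zeta^{1/2}.$$

Let $Q_j=\exp\int_{I_j}\lambda_C\,dt$ be the true weight. We have

$$\Big|\sum_iF_i(V,\Gamma_j)-\log Q_j\Big|\le Lh+\sum_be_b+h\sum_b|\hat p_b-c_b|(V_b,\Gamma_j).$$

The sum $\sum_be_b$ is bounded and has mean $O(h^\kappa)$, so its norm is $O(K^{-s})$. Since $Y_B\le Y_b$ and all exponents are bounded, (7) yields

$$
\big\|Y_B\{\hat Q_j(V,\Gamma_j)-Q_j\}\big\|\le C_*\epsilon . \tag{8}
$$

**Step 5: the backward recursion.** Put $g_{J+1}=1$ and

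$$
\Psi_j=Y_BQ_j\,g_{j+1}\{U(t_j),\Gamma_{j+1}\},\qquad
\hat\Psi_j=Y_B\hat Q_j(V,\Gamma_j)\,\hat g_{j+1}(V_B,\Gamma_{j+1}).
$$

For $j\ge2$ write $\|f\|_{(j)}=\|Y_0f\{U(t_{j-1}),\Gamma_j\}\|$. Put $\delta_j=\|\hat g_j-g_j\|_{(j)}$ and $\delta_{J+1}=0$.

Assumptions 4(b) and 5 give, by backward induction,

$$g_j\{U(t_{j-1}),\Gamma_j\}=E\Big\{\exp\Big(-\int_{t_{j-1}}^\tau\lambda_T\,dt\Big)\,\Big|\,U^{<j},H_j\Big\}.$$

Moreover $E(Y_BQ_j\mid U,N)=w_1\cdots w_{j-1}\exp(-\int_{I_j}\lambda_T\,dt)$, and $w_1\cdots w_{j-1}=E(Y_0\mid U,N)$ is a function of $(U^{<j},H_j)$. Consequently $E\Psi_1=S(\tau)$. For $j\ge2$ and any bounded $p$,

$$
E(p\Psi_j)=E(Y_0\,p\,g_j), \tag{9}
$$

where $p$ and $g_j$ are evaluated at $\{U(t_{j-1}),\Gamma_j\}$.

For $p\in\mathcal F$, replacing $V_1$ by $U(t_{j-1})$, or $V_B$ by $U(t_j)$, changes $p$ by at most $C_*K^2h^\alpha\le C_*K^{-2s}$ in mean. As $p$ is bounded, the change is at most $C_*K^{-s}$ in norm. Together with (8), this gives

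$$
\|\hat\Psi_j-\Psi_j\|\le C_*(\epsilon+\delta_{j+1}). \tag{10}
$$

Next, $E(Y_0-Y_1)\le2Lh$. By (5) and (9), the empirical criterion for $\hat g_j$ therefore equals

$$
\|p-g_j\|_{(j)}^2-\|g_j\|_{(j)}^2-2E\big[p\{U(t_{j-1}),\Gamma_j\}(\hat\Psi_j-\Psi_j)\big]+O(\epsilon^2),
$$

uniformly over $p\in\mathcal F$. Compare $\hat g_j$ with the approximation of $g_j$ from Step 3. Since $\hat\Psi_j-\Psi_j$ vanishes when $Y_0=0$, the Cauchy–Schwarz inequality gives

$$\delta_j^2\le C_*\epsilon^2+2(\delta_j+C_*\epsilon)\,\|\hat\Psi_j-\Psi_j\| .$$

With (10), this implies $\delta_j\le C_*(\epsilon+\delta_{j+1})$. As $J$ is fixed, $\delta_2\le C_*\epsilon$. Finally,

$$|\hat S-S(\tau)|\le C_*\zeta+\|\hat\Psi_1-\Psi_1\|\le C_*(K^{-s}+\zeta^{1/2}+\zeta).$$

Taking expectations and using (6) proves the upper bound. ∎

### A.5 Proof of Theorem 4: Lower Bound

Put $k=\lceil2\log n/\log\log n\rceil$ and $\varepsilon=\{\pi(k+1)\}^{-s}$. Let $U(t)\equiv(u,0,\dots,0)$, where $(k+1)u$ is binomial with parameters $k+1$ and $1/2$.

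Define $e(u)=\cos\{\pi(k+1)u\}$, which equals $\pm1$ on the support of $u$. A finite difference of order $k+1$ annihilates polynomials of degree at most $k$. Hence $E\{e(u)u^r\}=0$ for $0\le r\le k$. So $e(u)$ is a fair sign, and the laws of $u$ given $e=1$ and given $e=-1$ share their first $k$ moments.

**The two models.** In model 1, let

$$\lambda_C=\frac{1+\varepsilon e(u)}2\ \text{ on }[0,t_1/2),\qquad \lambda_T=\frac{1+e(u)}2\ \text{ on }[t_1/2,t_1),$$

and let both hazards vanish elsewhere. The choice of $\varepsilon$ places $\lambda_C$ in $\mathcal C^s$.

In model 0, keep the law of $(U,N)$. Let $T$ and $C$ be independent of it and of each other, with hazards equal to the marginal cause-specific hazards of model 1. These are functions of time bounded by one.

In both models $g_j\equiv1$ for $j\ge2$, so both belong to $\mathcal P$.

**The targets differ.** In model 1, $S_1(\tau)=(1+e^{-t_1/2})/2$. The value $S_0(\tau)$ equals the probability, in model 1, that $T>\tau$ given $C>t_1/2$. Therefore

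$$S_0(\tau)-S_1(\tau)=\tfrac12(1-e^{-t_1/2})\tanh(\varepsilon t_1/4)\ge\varepsilon/C_* .$$

**The data are indistinguishable.** Let $\Pi_\pm$ and $R_\pm$ be the laws of $N$ and of $(\widetilde T,\Delta)$ given $e=\pm1$ in model 1. The joint laws of $(N,\widetilde T,\Delta)$ in the two models differ by

$$\tfrac14(\Pi_+-\Pi_-)\otimes(R_+-R_-).$$

Given their number, the visit times are uniform whatever the value of $u$. Expand the Poisson probabilities $e^{-\tau u}(\tau u)^i/i!$ in powers of $u$. The terms of degree at most $k$ cancel between $\Pi_+$ and $\Pi_-$, so

$$\|\Pi_+-\Pi_-\|_1\le\sum_{r>k}\frac{(2\tau)^r}{r!}=n^{-2+o(1)} .$$

Since $O$ is a function of $(N,\widetilde T,\Delta)$, the total variation distance between the two laws of the sample tends to zero. By Le Cam's two-point inequality, every estimator has risk at least a constant multiple of $\varepsilon$ under one of the two models. As $\varepsilon\asymp(\log\log n/\log n)^s$, the lower bound follows. ∎
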